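\documentclass{amsart}
\usepackage{amssymb}
\title{Stable Pairs and Trivalent Gluing of Toric Webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\ev}{\mathrm{ev}}

\newtheorem{dummy}{}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{theorem}[dummy]{Theorem}
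\newtheorem{corollary}[dummy]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{example}[dummy]{Example}
\newtheorem{remark}[dummy]{Remark}

\begin{document}

\begin{abstract}
We prove the Hayashi--Ohmori trivalent gluing rule for $K$-theoretic stable pair invariants. It follows from a product formula that extends the equivariant vertex formalism to non-toric threefolds fibered in toric surfaces over a curve of any genus.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary of results}

The topological vertex \cite{AKMV} and its refinement \cite{IKV} compute the curve counts of a toric Calabi--Yau threefold from a planar web. Nekrasov--Okounkov \cite{NO} interpreted the refined counts as $K$-theoretic invariants of moduli spaces of stable pairs.

Many webs consist of two halves joined along a family of parallel edges. Hayashi--Ohmori \cite{HO} proposed that three or more halves can be joined along the same edges. The diagram is then no longer planar, and the threefold is no longer toric. Their main examples are the resolutions of $\cO_{\bP^1}(-1)^{\oplus2}/\Gamma$, with $\Gamma\subset SL_2$ of type $D$ or $E$, and of $(\bC^2\times E)/\mu_n$, with $E$ an elliptic curve and $n=4,6,8,12$. They tested their prescription to low orders. In geometric terms it reads as follows.

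\begin{conjecture}[\cite{HO}, Sections 3.1 and 6]\label{conj}
Let $X$ be the Calabi--Yau threefold obtained by joining toric webs $Y_1,\dots,Y_s$ along a common pair of parallel legs. Up to a factor independent of $u$, the refined partition function of $X$ is
\[
\sum_{\lambda=(\lambda_1,\lambda_2)}u^{|\lambda|}\,\cV_\lambda\,\cF_\lambda^k\prod_{i=1}^s\cM_\lambda(Y_i).
\]
Here $\cV_\lambda$ is the contribution of an $SU(2)$ vector multiplet, $\cF_\lambda^k$ is a framing factor, and $\cM_\lambda(Y)$ is the refined amplitude of $Y$ divided by that of one half of the web of local $\bP^1\times\bP^1$.
\end{conjecture}

All of these objects are defined in Section \ref{sec:rule}. The refined partition function means the $K$-theoretic stable pair series or, when the moduli spaces are not proper, its limit in the direction preferred by the parallel legs. Amplitudes are computed with the index vertex of \cite{NO}. This agrees with the refined vertex of \cite{IKV} at vertices with a preferred leg, and it is also defined at the other vertices, which \cite{HO} treat by flop transitions.

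\begin{maintheorem}[Theorem \ref{thm:refined}]
Conjecture \ref{conj} is true. It extends to any number of parallel legs and to a base curve of any genus.
\end{maintheorem}

We deduce this from a statement that involves neither a limit nor a Calabi--Yau condition. Let $X$ be fibered over a curve of genus $g$, with general fiber a toric surface $S$ and with toric local models $Y_1,\dots,Y_s$ at the special fibers. The stable pair series of $X$ is a sum of terms $Z_\lambda(X)$ indexed by the torus-fixed points of $\Hilb(S)$. Theorem \ref{thm:product} states that
\[
Z_\lambda(X)=Z_\lambda(S\times\bP^1)^{1-g-s}\prod_{i=1}^sZ_\lambda(X_i),
\]
where $X_i\to\bP^1$ is the toric threefold with the single special fiber $Y_i$. This holds in equivariant cohomology, in equivariant $K$-theory, and for every other multiplicative genus.

The proof has two parts. We first degenerate the base curve while keeping track of the subscheme that a fixed pair cuts on the general fiber over each component. The two subschemes must agree once the node is smoothed, and this turns the matrix-valued degeneration formula into an identity of scalars. We then use rigidity to show that, in the Calabi--Yau case, the toric factors converge to refined vertex amplitudes.

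\subsection{Relation to other work}

Degeneration of the base curve goes back to Bryan--Pandharipande \cite{BP} and Okounkov--Pandharipande \cite{OP} for local curves, and to Maulik--Oblomkov \cite{MO} for $A_n$ surfaces; see \cite{Ok} for $K$-theory. In these works the pieces are glued by contracting tensors on the cohomology or $K$-theory of a Hilbert scheme. The result closest to Theorem \ref{thm:product} is due to Monavari \cite{Mo}. For local curves, that is, for $S=\bC^2$ and no singular fibers, he described the fixed loci as double nested Hilbert schemes and showed that the contribution of each partition is a product of powers of universal series. Schimpf \cite{Sch} studied the descendent theory of local curves through the same fixed loci. Our argument needs no description of the fixed loci, so it allows compact curves in the fibers as well as reducible and nonreduced fibers.

Unrefined formulas of a similar shape were proposed by Diaconescu--Florea--Saulina \cite{DFS} for local ruled surfaces and by Diaconescu--Florea \cite{DF} for $D$ and $E$ geometries. Bryan--Kool \cite{BK} obtained such formulas for Euler characteristics of Hilbert schemes of local elliptic surfaces. The rule of \cite{HO} has since been used to compute many partition functions \cite{HKO,KSWY}, but we know of no earlier proof of its refined form. The rigidity principle that we use is that of Nekrasov--Okounkov \cite{NO}, extended to noncompact moduli spaces by Arbesfeld \cite{Ar}.

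Hayashi--Ohmori also compare their series with instanton partition functions of types $D$ and $E$. The identification of curve counts with instanton counts is a separate statement, which we do not address.

\subsection{Plan of the paper}

Section \ref{sec:pt} constructs the threefolds, recalls the toric vertex formalism, and states the two theorems. Section \ref{sec:product} proves the product formula. Section \ref{sec:limit} passes to the refined limit and proves the gluing rule. Section \ref{sec:examples} applies the results to the examples of Hayashi--Ohmori and to local ruled and del Pezzo surfaces.

\section{Stable pair theory}\label{sec:pt}

\subsection{General theory}

Let $X$ be a smooth quasi-projective complex threefold with a torus action. A \emph{stable pair} is a pure one-dimensional sheaf $F$ with proper support, together with a section $\cO_X\to F$ whose cokernel has finite support. The moduli space $P(X)$ has a perfect obstruction theory with virtual tangent class $T^\vir=-R\mathrm{Hom}(I,I)_0$, where $I=[\cO\to F]$ is regarded as a complex on an equivariant compactification \cite{PT1}.

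Fix a power series $\psi(x)$ with $\psi(0)\ne0$ over a field of characteristic zero, and regard it as a multiplicative characteristic class. A proper connected component $M$ of the fixed locus has contribution \cite{GP}
\[
\langle M\rangle:=\int_{[M]^\vir}\frac{\psi(T^\vir)}{e(N^\vir)}\in\bK .
\]
Here $\bK$ is the field of formal sums of homogeneous rational functions of the equivariant parameters, with degrees bounded below. The choice $\psi=1$ gives the cohomological invariants. By virtual Riemann--Roch \cite{FG}, the choice
\begin{equation}\label{eqn:ahat}
\psi(x)=\frac{x}{e^{x/2}-e^{-x/2}}
\end{equation}
gives the $K$-theoretic invariants $\chi(P(X),\cO^\vir\otimes K_\vir^{1/2})$ of \cite{NO}.

\subsection{Threefolds built from toric blocks}

\subsubsection{Blocks}

We call a toric variety \emph{semi-projective} if it is quasi-projective and its fan has convex support of full dimension. Fix a smooth semi-projective toric surface $S$ with torus $\sT=(\bC^*)^2$ and with $r$ fixed points.

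\begin{definition}
A \emph{block} is a smooth semi-projective toric threefold $Y$ with torus $\sT\times\bC^*$, whose fan lies in $\bR^2\times\bR_{\geq0}$ and meets the boundary plane in the fan of $S$. Blocks $Y_1,\dots,Y_s$ are \emph{compatible} if some ample toric divisor on $S$ extends to an ample toric divisor on every $Y_i$.
\end{definition}

The coordinate on $\bC^*$ extends to a morphism $t:Y\to\bA^1$, and $t^{-1}(\bC^*)=S\times\bC^*$. We assume throughout that our blocks are compatible.

\begin{example}
For $\xi\in\bZ^2$, joining the fan of $S$ to the ray $(\xi,1)$ gives a block $Y_\xi\cong S\times\bA^1$, which we call a \emph{twist}. Adding twists to a list of blocks does not affect compatibility.
\end{example}

Let $C$ be a smooth connected projective curve with distinct marked points $c_1,\dots,c_s$. Choose \'etale local equations $t_i:U_i\to\bA^1$ for the $c_i$, with $U_i$ containing no other marked point. Gluing the pieces $U_i\times_{\bA^1}Y_i$ to $S\times(C\setminus\{c_1,\dots,c_s\})$ gives a smooth threefold
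\[
f:X=X(C;Y_1,\dots,Y_s)\longrightarrow C
\]
with a fiberwise action of $\sT$. Multiplying $t_i$ by a unit is compensated by the action of $\bC^*$ on $Y_i$. The construction is therefore canonical, and it applies to any family of nodal curves with disjoint sections in the smooth locus. If $C=\bP^1$ and $s\leq2$, then $X$ is toric. In general, $X$ is a toroidal variety of complexity one, as in \cite[Chapter IV]{KKMS}.

\begin{lemma}\label{lem:compactify}
There are a smooth projective toric surface $\bar S\supset S$ and compatible blocks $\bar Y_i\supset Y_i$ for $\bar S$ that are projective over $\bA^1$. In particular, $X$ is open in the smooth projective threefold $\bar X=X(C;\bar Y_1,\dots,\bar Y_s)$.
\end{lemma}

\begin{proof}
The polyhedra of the ample divisors on the $Y_i$ all project onto the polyhedron $\Pi$ of the ample divisor on $S$. Choose a rational half-plane whose intersection with $\Pi$ is bounded and whose interior contains the images of all their vertices. Cutting by this half-plane and by its preimage gives varieties with all the required properties except smoothness.

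Resolve the surface by blowing up an invariant subscheme $Z$ disjoint from $S$, and blow up the closure of $Z\times\bC^*$ in each threefold. The remaining singularities lie over $0\in\bA^1$. Resolve them torically and projectively without changing the smooth locus. At each step, replace the ample divisors by a common large multiple of their pullbacks minus an exceptional divisor. The restrictions to the general fiber still agree, because the first center has the same general fiber for all $i$ and the later exceptional divisors lie over $0$. These ample divisors glue to a relatively ample divisor $H$ on $\bar X\to C$.
\end{proof}

\subsubsection{Fixed pairs}

\begin{lemma}\label{lem:core}
The union of the complete $\sT$-invariant curves in $X$ is closed in $\bar X$. Hence $P(X)^\sT$ is open and closed in $P(\bar X)^\sT$.
\end{lemma}

\begin{proof}
An irreducible invariant curve that dominates $C$ is pointwise fixed, so it is one of the $r$ sections $C_1,\dots,C_r$ given by the fixed points of $S$. Each marked fiber has finitely many $\sT$-orbits. The remaining complete invariant curves are the compact toric curves in the unmarked fibers. Such a curve corresponds to a ray in the interior of the support of the fan of $S$. By convexity, the star of this ray in the fan of $Y_i$ is a half-plane, so the surface swept out by the curve is proper over $C$. This proves the first assertion.

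For the second, having support in $X$ is an open condition, and having support in a given closed set is a closed condition in flat families. For fixed pairs the two conditions coincide.
\end{proof}

The fixed points of $\Hilb(S)$ are isolated and are indexed by $r$-tuples of partitions $\lambda=(\lambda_1,\dots,\lambda_r)$. The tangent space $T_\lambda$ at $\lambda$ has no trivial weight.

Call an unmarked point $c\in C$ \emph{good} for a pair if the support of $F$ meets $f^{-1}(c)$ in a finite set and the section is surjective there. All but finitely many points are good, and goodness is open in families. At a good point the equation of the fiber is a nonzerodivisor on $F$, so restriction to the fiber defines a morphism to $\Hilb(S)$. On fixed pairs this morphism takes values in a discrete set. Its value $\lambda$ is therefore independent of $c$ and locally constant on $P(X)^\sT$. We call $\lambda$ the \emph{label} of the pair.

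\subsubsection{The product formula}

Introduce a variable $Q_D$ for each \emph{horizontal} divisor $D$, swept out by a toric divisor of $S$, and for each component $D$ of a reducible marked fiber. Put $Q^\beta=\prod_DQ_D^{\beta\cdot D}$. Together with the class of a fiber, these divisors span the rational numerical divisor classes of $X$. Define
\[
Z_\lambda(X):=\sum_M(-q)^{\chi(F)}Q^{[F]}\langle M\rangle,\qquad Z(X):=\sum_\lambda u^{|\lambda|}Z_\lambda(X),
\]
where $M$ runs over the components of $P(X)^\sT$ with label $\lambda$. Thus $Z(X)$ is the full stable pair series of $X$. When we compare threefolds, they share the horizontal variables, and each block carries its own fiber variables with it.

Let the degree of $Q_D$ be the coefficient of $D$ in $H$. The cycle of a pair with label $\lambda$ is $\sum_j|\lambda_j|C_j$ plus an effective cycle in the fibers, and nonzero effective cycles in the fibers have positive degree. So $Z_\lambda(X)$ lies in the ring $\Lambda$ of series in the $Q_D^{\pm1}$ over $\bK((q))$ that have finitely many terms of degree below any given bound.

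\begin{theorem}\label{thm:product}
The series $\Theta_\lambda:=Z_\lambda(S\times\bP^1)$ is a unit in $\Lambda$. If $C$ has genus $g$, then for every $\psi$ and every $\lambda$,
\[
Z_\lambda\big(X(C;Y_1,\dots,Y_s)\big)=\Theta_\lambda^{1-g-s}\prod_{i=1}^sZ_\lambda\big(X(\bP^1;Y_i)\big).
\]
\end{theorem}

All the threefolds on the right are toric.

\subsection{The refined vertex}\label{sec:vertex}

For the rest of Section \ref{sec:pt} we take $\psi$ as in \eqref{eqn:ahat}, and we write $[w]=w^{1/2}-w^{-1/2}$. We recall the toric formalism.

\begin{theorem}[\cite{MNOP,PT2,NO,KLT}]\label{thm:vertex}
On a smooth quasi-projective toric threefold, the contribution of the pairs that are fixed by the dense torus and have prescribed partitions along the compact toric curves is a product of edge terms and vertex terms. A vertex term is the weighted count of 3D partitions with the prescribed asymptotics, divided by the same count with empty asymptotics.
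\end{theorem}

On a toric Calabi--Yau threefold, the product $\kappa$ of the tangent weights is the same at all fixed points. The weights of edges and of 3D partitions are then products of factors $[\kappa/w]/[w]$. Along a generic one-parameter subgroup of $\ker\kappa$, they tend to powers of $-\kappa^{1/2}$. The limit of the vertex term is the \emph{index vertex}. If the weight of one leg is much smaller than the other two, that leg is \emph{preferred}, and the index vertex is the refined vertex of \cite{IKV} up to normalization \cite[Section 8]{NO}.

\subsection{The gluing rule}\label{sec:rule}

Let $S$ be the $A_{r-1}$ surface. Its rays are $(j,1)$, where $j$ runs over the integers in a segment $J$ of length $r$. Write $(a,\kappa)$ for the coordinates on $\sT$. The subgroup $\sA=\{\kappa=1\}$ preserves the symplectic form $\omega$ of $S$, and it has the same fixed points on $\Hilb(S)$ as $\sT$.

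\begin{definition}
Let $\Delta\subset\bR\times\bR_{\geq0}$ be a convex lattice polygon with bottom edge $J\times\{0\}$ and with a regular unimodular triangulation. The corresponding \emph{Calabi--Yau block} has rays $(j,1,h)$ for $(j,h)\in\Delta\cap\bZ^2$, and cones given by the triangulation.
\end{definition}

The web of such a block has $r$ parallel legs dual to the bottom edge. The twists $Y^\circ:=Y_{(0,1)}$ and $Y^\bullet:=Y_{(1,1)}$ are Calabi--Yau blocks. Compatibility says that the parallel legs of all the webs can be given the same spacing, and it is automatic for $r\leq2$.

For a Calabi--Yau block $Y$, put $X_Y:=X(\bP^1;Y,Y^\circ)$. This is a toric Calabi--Yau threefold, whose diagram is $\Delta$ with a triangle attached below. Let $(a,\kappa,z)$ be the coordinates on $\sT\times\bC^*$, and let $\tilde Z_\lambda(X_Y)$ be the lift of $Z_\lambda(X_Y)$ to this torus. Define
\[
\cB_\lambda(Y):=\lim_{z\to0}\lim_{a\to0}\tilde Z_\lambda(X_Y).
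\]
All limits are taken coefficient by coefficient. This order of limits makes the parallel legs preferred. By Section \ref{sec:vertex},
\[
\cB_\lambda(Y)=W_\lambda(Y)\,E_\lambda(Y)\,\overline W_\lambda .
\]
Here $W_\lambda(Y)$ is the index vertex amplitude of the web of $Y$, with $\lambda$ on the parallel legs and with the other outer legs empty. The factor $E_\lambda(Y)$ is a signed monomial coming from the $r$ parallel edges, and $\overline W_\lambda$ is the amplitude of the attached triangle. The factors in Conjecture \ref{conj} are
\[
\cV_\lambda:=\cB_\lambda(Y^\circ),\qquad
\cM_\lambda(Y):=\frac{\cB_\lambda(Y)}{\cB_\lambda(Y^\circ)}=\frac{E_\lambda(Y)}{E_\lambda(Y^\circ)}\cdot\frac{W_\lambda(Y)}{W_\lambda(Y^\circ)},\qquad
\cF_\lambda:=\cM_\lambda(Y^\bullet).
\]
We check in Section \ref{sec:finish} that $\cV_\lambda$ and $\cF_\lambda$ are units. The ratio $\cV_\lambda/\cV_\emptyset$ is, up to a monomial, Nekrasov's vector multiplet factor \cite{IKV,Ta}, although we do not need its evaluation.

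The form $\omega\wedge dt/t$ trivializes the canonical bundle of a Calabi--Yau block, and it has order $l-1$ along the special fiber of $Y_{(k,l)}$. Suppose that $X$ has Calabi--Yau blocks $Y_i$ at points $c_i$ and twists $Y_{(k_j,l_j)}$ at further points $c_j'$. Then $K_X$ is the pullback of
\begin{equation}\label{eqn:canonical}
K_C+\sum_{i=1}^sc_i+\sum_jl_jc_j'.
\end{equation}
If this divisor is principal, we say that the Calabi--Yau threefold $X$ is \emph{glued from $Y_1,\dots,Y_s$ over $C$ with framing $k=\sum_jk_j$}.

\begin{theorem}\label{thm:refined}
Let $X$ be glued from Calabi--Yau blocks $Y_1,\dots,Y_s$ over a curve of genus $g$ with framing $k$. Then
\[
\lim_{a\to0}Z(X)=\cE\cdot\sum_\lambda u^{|\lambda|}\,\cV_\lambda^{1-g}\,\cF_\lambda^k\prod_{i=1}^s\cM_\lambda(Y_i),
\]
where $\cE$ is independent of $u$ and has constant term $1$. Moreover:
\begin{enumerate}
\item if the polygon of every $Y_i$ has a unique highest point, then $\cE=1$;
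\item if the moduli spaces of stable pairs on $X$ with fixed numerical invariants are proper, then $Z(X)$ is independent of $a$.
\end{enumerate}
\end{theorem}

Conjecture \ref{conj} is the case $g=0$, $r=2$.

\section{Proof of the product formula}\label{sec:product}

In this section $S$, the blocks and $\psi$ are arbitrary.

\subsection{Base cases}

A pair on $S\times C$ with label $\lambda$ and with no components in the fibers is supported on a Cohen--Macaulay curve that is generically, and hence everywhere, equal to $\lambda\times C$. Its Euler characteristic is $|\lambda|(1-g)$ plus the length of the cokernel. So the \emph{constant pair} $\cO\to\cO_{\lambda\times C}$ is an isolated point of the fixed locus. By the K\"unneth formula, its deformation and obstruction spaces are
\begin{equation}\label{eqn:constant}
T_\lambda\otimes H^0(\cO_C)\qquad\text{and}\qquad T_\lambda\otimes H^1(\cO_C).
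\end{equation}

\begin{lemma}\label{lem:unit}
The series $\Theta_\lambda$ is a unit in $\Lambda$.
\end{lemma}

\begin{proof}
The sections $C_j$ have degree zero on the horizontal divisors of $S\times\bP^1$. Hence $\Theta_\lambda$ is an element of $\bK((q))$ plus terms of positive degree. By \eqref{eqn:constant}, the leading term of that element is $(-q)^{|\lambda|}\psi(T_\lambda)/e(T_\lambda)$, which is nonzero.
\end{proof}

\begin{lemma}\label{lem:elliptic}
If $E$ is an elliptic curve, then $Z_\lambda(S\times E)=1$.
\end{lemma}

\begin{proof}
By \eqref{eqn:constant}, the constant pair contributes $1$. Let $M$ be any other component with label $\lambda$. Translation by $E$ preserves $M$. Every point of $E$ is good for a translation-invariant pair, so such a pair is constant. Thus $E$ acts on $M$ with finite stabilizers.

The obstruction theory comes from the derived moduli space \cite{STV}, on which $\sT\times E$ acts. It therefore descends to the proper Deligne--Mumford stack $[M/E]$, and both $[M]^\vir$ and the weight components of $T^\vir|_M$ are pulled back from there (compare \cite{Ob}). A class pulled back along a smooth morphism of relative dimension one has no zero-dimensional part. Hence $\langle M\rangle=0$.
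\end{proof}

\subsection{Degeneration}

Let $\cC\to B$ be a projective family of marked curves over a smooth connected curve, with smooth total space. Assume that the only singular fiber is $C'\cup C''$, over $0\in B$, with smooth components meeting in one node. Our construction gives families $\cX\subset\bar\cX$ over $B$. The total space $\bar\cX$ is smooth and projective over $B$, and its special fiber is $\bar X'\cup_{\bar S}\bar X''$. We write $X$ for a smooth fiber of $\cX$.

Let $\cP\to B$ be the moduli stack of stable pairs on expansions of this family. Here an expansion inserts a chain of copies of $\bar S\times\bP^1$ at the node. Let $P'$ and $P''$ be the moduli stacks of pairs on $\bar X'$ and $\bar X''$ relative to $\bar S$. They have evaluation maps $\ev$ to $\Hilb(\bar S)$, and there is a gluing map
\[
\mathrm{gl}:P'\times_{\Hilb(\bar S)}P''\to\cP_0 .
\]

\begin{theorem}[\cite{LW}; \cite{MPT}, Section 3.9]\label{thm:degeneration}
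For fixed numerical invariants, $P'$ and $P''$ are proper Deligne--Mumford stacks, and $\cP$ is a Deligne--Mumford stack proper over $B$. Their virtual classes satisfy
\[
b^![\cP]^\vir=[P(\bar\cX_b)]^\vir\quad(b\ne0),\qquad
0^![\cP]^\vir=\mathrm{gl}_*\,\delta^!\big([P']^\vir\times[P'']^\vir\big),
\]
where $\delta$ is the diagonal of $\Hilb(\bar S)$ and the last class is summed over all splittings of the numerical invariants.
\end{theorem}

The constructions are canonical and the identities hold $\sT$-equivariantly.

The class $T^\vir=-R\mathrm{Hom}(I,I)_0$ is defined on all of these stacks by the universal perfect complex. On a glued pair that meets $\bar S$ in a subscheme of length $d$, the normalization sequence gives
\begin{equation}\label{eqn:additive}
T^\vir=T^\vir_{P'}+T^\vir_{P''}-\ev^*T_{\Hilb(\bar S)},\qquad\chi(F)=\chi(F')+\chi(F'')-d.
\end{equation}
Each divisor $D$ extends over $\bar\cX$, so $Q^{[F]}$ is locally constant on $\cP$, and it is multiplicative under gluing.

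\subsection{Separating the labels}

We use the localization theorem \cite{EG}, applied with rational coefficients to coarse moduli spaces. After inverting the nonzero equivariant parameters, every equivariant class $\alpha$ is the pushforward of a unique class on the fixed locus. If $U$ is open and closed in the fixed locus, write $\alpha_U$ for the part on $U$. By uniqueness, taking this part commutes with proper pushforward, with Chern classes and with the Gysin maps $b^!$.

Call a fixed point of $\cP$, $P'$ or $P''$ \emph{interior} if the support of $F$ lies in $\cX$ after the inserted chain is contracted. The contracted support is a complete $\sT$-invariant set. The proof of Lemma \ref{lem:core} applies in the family, so the interior points form an open and closed subset of the fixed locus.

A fixed pair is invariant away from the inserted chain. So an interior fixed point of $P'$ has a label $\lambda$, read off at a good point of $C'$. It also has an evaluation $\mu\in\Hilb(S)^\sT$ at the end of the chain. We have $|\mu|=|\lambda|$, but $\mu$ need not equal $\lambda$. Both are locally constant, and we let $U'_{\lambda\mu}$ be the locus where they take given values. Put
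\[
v(X')_{\lambda\mu}:=\sum(-q)^{\chi(F)}Q^{[F]}\int\psi(T^\vir)\cap[P']^\vir_{U'_{\lambda\mu}}\in\Lambda,
\]
where the sum is over the numerical invariants.

Fix $d$, and regard $v(X')$ and $v(X'')$ as square matrices indexed by the finite set $\Hilb^d(S)^\sT$. Let $\mathbf Z(X)$ and $G$ be the diagonal matrices with entries
\[
Z_\lambda(X)\qquad\text{and}\qquad G_\mu=(-q)^{-d}\,\frac{e(T_\mu)}{\psi(T_\mu)}.
\]

\begin{proposition}\label{prop:matrix}
We have $v(X')\,G\,v(X'')^{t}=\mathbf Z(X)$.
\end{proposition}

\begin{proof}
To an interior fixed point of $\cP$ over $0$, assign the pair $(\lambda',\lambda'')$ of its labels over $C'$ and $C''$. To an interior fixed point over $b\ne0$ with label $\lambda$, assign $(\lambda,\lambda)$.

This assignment is locally constant. Indeed, given a fixed point over $0$, choose \'etale locally on $B$ two sections of $\cC$ through good points of $C'$ and $C''$. They remain good for all nearby pairs. Restriction to the fibers over them gives two morphisms to $\Hilb(\bar S)$, which take discrete values on the fixed locus and which compute the labels. Over $b\neq0$ the same argument applies with one section.

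Let $U$ be the locus with given $(\lambda',\lambda'')$, $\chi(F)$ and $Q^{[F]}$. It is open and closed in the fixed locus and proper over $B$. Therefore
\[
\int\psi(T^\vir)\cap b^!\big([\cP]^\vir_U\big)
\]
does not depend on $b$. We evaluate it with Theorem \ref{thm:degeneration}.

Suppose that $b\neq0$. If $\lambda'\ne\lambda''$, then $U$ has no points over $b$, and the integral is zero. If $\lambda'=\lambda''$, then by virtual localization \cite{GP} it is the corresponding coefficient of $Z_{\lambda'}(X)$.

Suppose that $b=0$. The fixed points that $\mathrm{gl}$ sends to $U$ are the points of $\bigsqcup_\mu U'_{\lambda'\mu}\times U''_{\lambda''\mu}$ with the given total numerical invariants. After pushing forward to $P'\times P''$, the map $\delta^!$ is multiplication by the pullback of the class of the diagonal. On $U'_{\lambda'\mu}\times U''_{\lambda''\mu}$ this class is $e(T_\mu)$. By \eqref{eqn:additive}, the integral is the corresponding coefficient of
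\[
\sum_\mu v(X')_{\lambda'\mu}\,G_\mu\,v(X'')_{\lambda''\mu}.\qedhere
\]
\end{proof}

The same argument for a smooth family shows that $Z_\lambda(X)$ depends only on the genus of $C$ and on the list of blocks.

\begin{proposition}\label{prop:sum}
For every $\lambda$, we have $Z_\lambda(X)=Z_\lambda(X')\,Z_\lambda(X'')\,\Theta_\lambda^{-1}$.
\end{proposition}

\begin{proof}
Put $v_0=v(S\times\bP^1)$ and $\Theta=\mathbf Z(S\times\bP^1)$. Any marked curve degenerates to the union of itself and an unmarked $\bP^1$. Applying Proposition \ref{prop:matrix} to this degeneration of $\bP^1$, of $C'$ and of $C''$ gives
\[
v_0Gv_0^t=\Theta,\qquad v(X')Gv_0^t=\mathbf Z(X'),\qquad v(X'')Gv_0^t=\mathbf Z(X'').
\]
By Lemma \ref{lem:unit} and the first equation, $v_0$ is invertible and $Gv_0^t=v_0^{-1}\Theta$. The other two equations now give
\[
v(X')=\mathbf Z(X')\Theta^{-1}v_0,\qquad v(X'')=\mathbf Z(X'')\Theta^{-1}v_0 .
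\]
Substituting into Proposition \ref{prop:matrix}, we obtain
\[
\mathbf Z(X)=\mathbf Z(X')\Theta^{-1}(v_0Gv_0^t)\Theta^{-1}\mathbf Z(X'')=\mathbf Z(X')\Theta^{-1}\mathbf Z(X'').
\]
The three matrices on the right are diagonal.
\end{proof}

\subsection{Induction}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Apply Proposition \ref{prop:sum} with $C''$ a rational curve carrying only the block $Y_s$. It shows that adding this block multiplies $Z_\lambda$ by $Z_\lambda(X(\bP^1;Y_s))\Theta_\lambda^{-1}$. This reduces the theorem to the case $s=0$.

Now take $C''$ to be an unmarked elliptic curve. By Lemma \ref{lem:elliptic}, raising the genus by one multiplies $Z_\lambda$ by $\Theta_\lambda^{-1}$. The case $g=s=0$ is the definition of $\Theta_\lambda$.
\end{proof}

\section{Compatibility with the refined limit}\label{sec:limit}

We return to the notation of Section \ref{sec:rule}. Theorem \ref{thm:product} involves toric series at $z=1$, whereas the refined vertex requires $z\to0$. Our task is to show that the difference disappears as $a\to0$.

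\subsection{Calabi--Yau factors}

We first rewrite the product formula so that all of its factors come from Calabi--Yau threefolds. Put
\[
V_\lambda:=Z_\lambda(X_{Y^\circ}),\qquad M_\lambda(Y):=Z_\lambda(X_Y)/V_\lambda,\qquad F_\lambda:=M_\lambda(Y^\bullet).
\]

\begin{proposition}\label{prop:cy}
The series $V_\lambda$ and $F_\lambda$ are units. For $X$ as in Theorem \ref{thm:refined},
\[
Z_\lambda(X)=V_\lambda^{1-g}F_\lambda^k\prod_{i=1}^sM_\lambda(Y_i).
\]
\end{proposition}

\begin{proof}
Write $R(Y)=Z_\lambda(X(\bP^1;Y))/\Theta_\lambda$ and $R_\xi=R(Y_\xi)$. The threefolds $X(\bP^1;Y_\xi,Y_{\xi'})$ and $X(\bP^1;Y_{\xi+\xi'})$ are $S$-bundles associated with isomorphic principal $\sT$-bundles. Theorem \ref{thm:product} therefore gives $R_\xi R_{\xi'}=R_{\xi+\xi'}$. Since $R_0=1$, every $R_\xi$ is a unit. The same theorem gives
\[
V_\lambda=\Theta_\lambda R_{(0,1)}^2,\qquad M_\lambda(Y)=R(Y)/R_{(0,1)},\qquad F_\lambda=R_{(1,0)}.
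\]
Since \eqref{eqn:canonical} has degree zero, $\sum_jl_j=2-2g-s$. Hence
\[
Z_\lambda(X)=\Theta_\lambda^{1-g}\,R_{(1,0)}^k\,R_{(0,1)}^{2-2g-s}\prod_{i=1}^sR(Y_i),
\]
which is the claimed product.
\end{proof}

The next lemma is the basic observation of \cite[Section 7]{NO}.

\begin{lemma}\label{lem:bounded}
For $X$ as in Theorem \ref{thm:refined}, each $\langle M\rangle$ has finite limits as $a\to0$ and as $a\to\infty$. On a toric Calabi--Yau threefold with torus coordinates $(a,\kappa,z)$ as above, the same holds for the components fixed by the dense torus. In that case the limit as $a\to0$ has in turn finite limits as $z\to0$ and as $z\to\infty$.
\end{lemma}

\begin{proof}
Serre duality gives $T^\vir=-\kappa\,(T^\vir)^\vee$. So $T^\vir|_M=T_0+N_+-\kappa N_+^\vee$, where $T_0$ and $N_+$ collect the weights in which $a$ has zero and positive exponent. The integrand depends on $a$ only through the factors $([\kappa/w]/[w])^{\pm1}$, where $w$ runs over the exponentiated equivariant Chern roots of $N_+$. Each $w$ is a character times the exponential of a nilpotent class. The function $[\kappa/w]/[w]$ is rational in $w$, and it is regular and nonzero at $0$ and $\infty$. This gives the limits in $a$. For the last assertion, decompose $T_0$ in the same way according to the exponent of $z$.
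\end{proof}

\subsection{Rigidity}

\begin{proposition}\label{prop:rigid}
For every Calabi--Yau block $Y$,
\[
\lim_{a\to0}\frac{Z_\lambda(X_Y)}{Z_\emptyset(X_Y)}=\frac{\cB_\lambda(Y)}{\cB_\emptyset(Y)}.
\]
If the polygon $\Delta$ of $Y$ has a unique highest point, then $\lim_{a\to0}Z_\lambda(X_Y)=\cB_\lambda(Y)$.
\end{proposition}

\begin{proof}
If $\Delta$ has a unique highest point, put $X^+=X_Y$. Otherwise $\Delta$ has a horizontal top edge. In that case, add a lattice point one unit above this edge and join it to all the lattice points of the edge. This defines a toric Calabi--Yau threefold $X^+\supset X_Y$ with one new divisor $D^+$. It is quasi-projective: extend a strictly convex support function by a very large value at the new point. In both cases $X^+$ maps to $\bP^1$ with general fiber $S$. Its diagram has no horizontal boundary edge, and each horizontal slice of the diagram is a segment.

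We claim that every complete irreducible $\sA$-invariant curve in $X^+$ is a compact toric curve or lies in a compact toric divisor. The cocharacter $(1,0,0)$ of $\sA$ is not in the support of the fan, so the curve misses the open orbit. Suppose that it meets the open orbit of the divisor corresponding to a lattice point $p$. Then it is the closure of an $\sA$-orbit. This closure is complete only if both horizontal directions at $p$ point into the diagram. So $p$ is an interior point, and the divisor is compact. This proves the claim.

It follows that $P(X^+)^\sA$ is proper for fixed numerical invariants. Since $\Hilb(S)^\sA$ is discrete, the label is defined and locally constant on $P(X^+)^\sA$. Let $Z^+_\lambda$ be the $\sT\times\bC^*$-equivariant contribution of the components with label $\lambda$ and, if $D^+$ is present, with $[F]\cdot D^+=0$.

By \cite[Sections 6 and 7]{NO}, the line bundle $K_\vir$ has a square root that is equivariant for a finite cover of the torus. By virtual localization in $K$-theory \cite{FG,Qu}, a component $M$ of $P(X^+)^\sA$ contributes
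\[
\chi\left(M,\frac{\cO^\vir_M\otimes K_\vir^{1/2}}{\Lambda_{-1}(N^\vir)^\vee}\right).
\]
Every weight of $N^\vir$ involves $a$. So the fraction expands as a Laurent series in $a$ whose coefficients are equivariant $K$-classes on $M$, with no further localization. As $M$ is proper, each coefficient of this expansion of $Z_\lambda^+$ is a Laurent polynomial in a root of $z$, and the expansion commutes with setting $z=1$.

Now localize further to the dense torus. Lemma \ref{lem:bounded} shows that no negative powers of $a$ occur, and that the constant term is bounded as $z\to0$ and as $z\to\infty$. The constant term is therefore independent of $z$, and
\begin{equation}\label{eqn:rigid}
\lim_{a\to0}\big(Z^+_\lambda|_{z=1}\big)=\lim_{z\to0}\lim_{a\to0}Z^+_\lambda .
\end{equation}
If $X^+=X_Y$, this proves both assertions.

In the other case, $D^+$ has degree one on the toric curves dual to the top edge of $\Delta$ and degree zero on all other compact toric curves. So the condition $[F]\cdot D^+=0$ says that the partitions along the former curves are empty. By Theorem \ref{thm:vertex}, $Z^+_\lambda$ is the product of $\tilde Z_\lambda(X_Y)$ and the amplitude of the added triangle with empty outer legs. This amplitude has constant term $1$ and is independent of $\lambda$. Hence
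\[
Z^+_\lambda/Z^+_\emptyset=\tilde Z_\lambda(X_Y)/\tilde Z_\emptyset(X_Y),
\]
and \eqref{eqn:rigid} gives the first assertion.
\end{proof}

\begin{remark}
Hayashi--Ohmori point out a difficulty with the refined rule \cite[Section 6.1]{HO}: the two ends of a preferred edge need opposite assignments of the refinement parameters, which is hard to arrange among three webs. These assignments correspond to the limits $z\to0$ and $z\to\infty$. The proof above shows that the two limits give the same normalized factor $\cM_\lambda(Y)/\cM_\emptyset(Y)$.
\end{remark}

\subsection{Proof of the gluing rule}\label{sec:finish}

\begin{proof}[Proof of Theorem \ref{thm:refined}]
The series that have a limit as $a\to0$ form a subring of $\Lambda$, on which the limit is a ring homomorphism. By Lemma \ref{lem:bounded}, this subring contains $Z_\lambda(X)$ for every glued Calabi--Yau threefold $X$. Apply Proposition \ref{prop:cy} with $s=0$ and with $(g,k)=(0,0),(2,0),(1,1),(1,-1)$. It shows that the subring contains $V_\lambda^{\pm1}$ and $F_\lambda^{\pm1}$. The polygons of $Y^\circ$ and $Y^\bullet$ are triangles, so Proposition \ref{prop:rigid} gives
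\[
\lim_{a\to0}V_\lambda=\cV_\lambda,\qquad\lim_{a\to0}F_\lambda=\cF_\lambda .
\]
In particular, $\cV_\lambda$ and $\cF_\lambda$ are units. For a general Calabi--Yau block, the same proposition gives
\[
\lim_{a\to0}M_\lambda(Y)=\cE(Y)\,\cM_\lambda(Y),\qquad\cE(Y):=\frac{\lim_{a\to0}Z_\emptyset(X_Y)}{\cB_\emptyset(Y)},
\]
and $\cE(Y)=1$ if the polygon has a unique highest point. Taking the limit in Proposition \ref{prop:cy} proves the formula with $\cE=\prod_i\cE(Y_i)$, and it also proves (1).

Under the hypothesis of (2), each coefficient of $Z(X)$ is an equivariant Euler characteristic on a proper scheme, and so it is a Laurent polynomial in a root of $a$. By Lemma \ref{lem:bounded} it is bounded at $0$ and $\infty$. Hence it is constant.
\end{proof}

\section{Examples}\label{sec:examples}

Take $S=K_{\bP^1}$, with rays $(-1,1)$, $(0,1)$, $(1,1)$. The cocharacter $(0,1)$ scales the fibers of $S$, and $X_{Y^\circ}$ is local $\bP^1\times\bP^1$.

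\subsection{The threefolds of Hayashi--Ohmori}

Let $\widehat D_p$ be the block given by the triangle with vertices $(-1,0)$, $(1,0)$, $(0,p)$, in which every point $(0,h)$ is joined to $(\pm1,0)$. It is the crepant resolution of $\bC^3/\mu_{2p}$, with weights $(2,-1,-1)$.

Give $C$ orbifold points $c_1,\dots,c_s$ of orders $p_1,\dots,p_s$. Let $\Sigma$ be the minimal resolution of the coarse space of the orbifold cotangent bundle. Scaling cotangent vectors defines an action of $\bC^*$ on $\Sigma$. Let $X_\Sigma\to\bP^1$ be the bundle with fiber $\Sigma$ associated with the line bundle $K_{\bP^1}$.

\begin{lemma}\label{lem:identify}
The threefold $X_\Sigma$ is glued from $\widehat D_{p_1},\dots,\widehat D_{p_s}$ over $C$ with framing $0$.
\end{lemma}

\begin{proof}
Choose a rational section $\alpha$ of $K_C(\sum c_i)$ that is a generator at each $c_i$, and let $\sum m_jc_j'$ be its divisor. Write cotangent vectors as $\eta\alpha$. Away from the $c_i$ and $c_j'$, this identifies $\Sigma\to C$ with a trivial line bundle and $X_\Sigma\to C$ with a trivial $S$-bundle. Along the fiber over $c'_j$ the function $\eta$ has order $-m_j$, so the block there is $Y_{(0,-m_j)}$.

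Near a point of order $p$, the surface $\Sigma$ is the pullback of the resolution of $\bC^2/\mu_p$. In coordinates $(x,y)$ on $\bC^2$ we have $t=x^p$ and, up to a unit on $C$, $\eta=xy$. The orders of $(\eta,t)$ along the toric divisors of the resolution are $(1,h)$ for $0\le h\le p$. The associated bundle over $\bP^1$ thus has rays $(0,1,h)$ and $(\pm1,1,0)$, and its fan is that of $\widehat D_p$. Finally, \eqref{eqn:canonical} is principal by the choice of $\alpha$.
\end{proof}

Let $\Gamma\subset SL_2$ be of type $D_n$, $E_6$, $E_7$ or $E_8$. The quotient of $\bP^1$ by $\Gamma/\{\pm1\}$ has three orbifold points, of respective orders
\[
(p_1,p_2,p_3)=(2,2,n-2),\quad(2,3,3),\quad(2,3,4),\quad(2,3,5).
\]

\begin{corollary}
Let $X_\Gamma$ be the fiberwise minimal resolution of $\cO_{\bP^1}(-1)^{\oplus2}/\Gamma$. Its $K$-theoretic stable pair series, in all curve classes, is
\[
Z(X_\Gamma)=\sum_{\lambda=(\lambda_1,\lambda_2)}u^{|\lambda|}\,\cV_\lambda\,\cM_\lambda(\widehat D_{p_1})\,\cM_\lambda(\widehat D_{p_2})\,\cM_\lambda(\widehat D_{p_3}).
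\]
\end{corollary}

\begin{proof}
The minimal resolution of $\bC^2/\{\pm1\}$ is $T^*\bP^1$, so here $\Sigma$ is the minimal resolution of $\bC^2/\Gamma$, and $X_\Sigma=X_\Gamma$. The group $\Gamma$ acts freely away from the zero section. Hence the proper map from $X_\Gamma$ to the quotient of the affine conifold by $\Gamma$ is an isomorphism away from the vertex. All complete curves lie over the vertex, so the moduli spaces of pairs are proper. Now apply Lemma \ref{lem:identify} and both parts of Theorem \ref{thm:refined}.
\end{proof}

The orbifolds $E/\mu_m$ with $m=2,3,4,6$ have orders $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$. For these, $X_\Sigma$ is a crepant resolution of $(\bC^2\times E)/\mu_{2m}$. Lemma \ref{lem:identify} and Theorem \ref{thm:refined} give
\[
\lim_{a\to0}Z(X_\Sigma)=\sum_\lambda u^{|\lambda|}\,\cV_\lambda\prod_i\cM_\lambda(\widehat D_{p_i}).
\]
This is the refined form of the rule proposed for the $\cO(-2m)$ models in \cite[Section 5]{HO}.

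\subsection{Local ruled surfaces}

The formula is also useful before any limit is taken. Let $Y^{\mathrm{bl}}$ be the canonical bundle of the blowup of $\bP^1\times\bA^1$ at a torus-fixed point. It is the Calabi--Yau block with vertices $(-1,0)$, $(1,0)$, $(1,1)$, $(0,1)$, all joined to $(0,0)$.

\begin{corollary}
Let $\Sigma$ be any surface obtained from a $\bP^1$-bundle over a curve of genus $g$ by $m$ blowups. For some integer $k$, and with curve classes identified by deformation, the $K$-theoretic stable pair series of $K_\Sigma$, equivariant for the scaling of the fibers, is
\[
\Big(\sum_\lambda u^{|\lambda|}\,V_\lambda^{1-g}F_\lambda^k\,M_\lambda(Y^{\mathrm{bl}})^m\Big)\Big|_{a=1}.
\]
\end{corollary}

\begin{proof}
Pairs fixed by the scaling are supported on the zero section. Their moduli spaces are proper, so the series is invariant under deformations of $\Sigma$. We may therefore assume that the $\bP^1$-bundle is split and that the centers lie in distinct fibers, on one of its two distinguished sections. Then $K_\Sigma$ is glued from $m$ copies of $Y^{\mathrm{bl}}$, with a framing $k$ determined by the degree of the bundle. The scaling action is the subgroup $\{a=1\}$ of $\sT$, so the result follows from Proposition \ref{prop:cy}.
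\end{proof}

This applies in particular to every non-toric del Pezzo surface and to the rational elliptic surface. The three factors are computed by Theorem \ref{thm:vertex} on the local surfaces $\bP^1\times\bP^1$, $\mathbb F_1$ and $\mathrm{Bl}_{\mathrm{pt}}(\bP^1\times\bP^1)$.

\end{document}
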